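# The spectral gap of the linearized collision operator of hot gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic theory of Arnold, Moore and Yaffe describes a weakly coupled non-abelian plasma by screened scattering and collinear splitting. Whether its linearized collision operator has a spectral gap is the "poles or a cut" problem for hot QCD. We prove that the gluon operator has a gap at every value of the coupling $\lambda$. The gap persists when quarks are added with non-negative collision rates. For gluons we also prove that, as $\lambda\to0$, the gap is asymptotic to a constant multiple of $\lambda^2\log(1/\lambda)$, and that each low eigenvalue converges, after rescaling, to an eigenvalue of a Fokker–Planck operator. It follows that at weak coupling the leading singularity of the shear correlator is an isolated pole, and that the leading-logarithm formula for the shear viscosity holds.

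*AMS Subject Classification (2020):* 35Q20, 82C40, 81T28.

## 1. Introduction

At high temperature, the quasiparticles of an $SU(N_c)$ gauge theory are described to leading order by the kinetic theory of Arnold, Moore and Yaffe [2, 3]. For gluons it reads
$$\partial_tF+\hat p\cdot\nabla_{\mathbf x}F=-C^{2\leftrightarrow2}[F]-C^{1\leftrightarrow2}[F],\qquad p\in\mathbb R^3,\quad \hat p=p/|p|.\tag{1.1}$$
The first term describes the screened elastic scattering of massless bosons. The second describes the splitting and merging of collinear gluons.

We set the temperature equal to one and write $\lambda=g^2N_c$. The Debye mass $m$ satisfies $m^2=c_0\lambda$, where $c_0>0$ is fixed; without quarks, $c_0=1/3$. Constants in $\lesssim$ do not depend on $\lambda$ unless we say so.

### 1.1. Collision rates

Write the momentum transfer in an elastic collision as $re$, with $r>0$ and $e\in\mathbb S^2$, and the energy transfer as $rx$, with $|x|<1$. For $\sigma,\tau\ge r/2$ and unit vectors $n,n'\perp e$, put
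$$P=\sigma xe+\sqrt{(1-x^2)(\sigma^2-r^2/4)}\,n,\qquad K=\tau xe+\sqrt{(1-x^2)(\tau^2-r^2/4)}\,n'.$$
Then $P_\pm=P\pm re/2$ and $K_\pm=K\pm re/2$ have lengths $\sigma\pm rx/2$ and $\tau\pm rx/2$. The collision is $(p,k)=(P_-,K_+)\to(p',k')=(P_+,K_-)$. For fixed $r$ and $e$ we have
$$d\sigma\,dx\,dn=\frac{dP}{|P_-||P_+|},\tag{1.2}$$
where $dn$ is arc length. Hence the invariant phase space measure is
$$\delta^{(4)}(p+k-p'-k')\frac{dp\,dk\,dp'dk'}{|p||k||p'||k'|}=r\,dr\,d\mu,\qquad d\mu:=de\,dx\,d\sigma\,dn\,d\tau\,dn'.$$

The squared matrix element is $2\nu_g\lambda^2(B+|A|^2+|A'|^2)$, where $\nu_g=2(N_c^2-1)$. Here $B=9+(t-u)^2/s^2\in[9,10]$ in Mandelstam variables, $A'$ is $A$ with $p'$ and $k'$ exchanged, and
$$A=\frac4{r^2}\Big(\sigma\tau\,d_L-\sqrt{\sigma^2-r^2/4}\,\sqrt{\tau^2-r^2/4}\;(n\cdot n')\,d_T\Big).\tag{1.3}$$
With $z=m^2/r^2$ and $l=\log\frac{1+x}{1-x}-i\pi$, the hard thermal loop screening factors are
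$$\frac1{d_L}=1+z\Big(1-\frac{xl}2\Big),\qquad \frac1{d_T}=1+z\Big(\frac{x^2}{2(1-x^2)}+\frac{xl}4\Big).\tag{1.4}$$

The rate of the splitting $a+b\to(a,b)$ is $\lambda^2\Gamma(a,b)$, where
$$\Gamma(a,b)=c_1\frac{a^4+b^4+(a+b)^4}{ab(a+b)}\|\chi\|_{\mathcal C}^2,\qquad i\Omega\chi+\beta\,\mathcal C\chi=y\quad(y\in\mathbb R^2).\tag{1.5}$$
Here $c_1>0$ is a constant, $\Omega=|y|^2+\frac12\big(1-\frac{ab}{(a+b)^2}\big)$, $\beta=\frac{ab}{c_0(a+b)}$ and $\|\chi\|^2_{\mathcal C}=\langle\mathcal C\chi,\chi\rangle$. The operator $\mathcal C$ is the Fourier multiplier with symbol
$$\hat{\mathcal C}(\xi)=\sum_{t\in\{1,\frac a{a+b},\frac b{a+b}\}}\int_{\mathbb R^2}\frac{1-\cos(t\,\xi\cdot q)}{|q|^2(1+|q|^2)}\frac{dq}{(2\pi)^2}.$$
This is the Landau–Pomeranchuk–Migdal equation of [2, 3] after the rescaling $h=m(a+b)y$. Those papers write the rate in terms of $\int y\cdot\operatorname{Re}\chi\,dy$. Pairing the equation with $\chi$ turns this integral into $\beta\|\chi\|^2_{\mathcal C}$.

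Put $\Lambda(x)=1-\log(1-|x|)$. We use only the following properties of the rates, which are verified in Lemma 2.4.

- **(H1)** $d_L,d_T\to1$ as $z\to0$, locally uniformly in $x\in(-1,1)$.
- **(H2)** $|d_L|+|d_T|\lesssim\Lambda(x)/(1+z|x|)$.
- **(H3)** For $|x|\le\frac12$, $\operatorname{Re}d_L\gtrsim1/(1+z)$ and $\operatorname{Re}d_T\ge0$.
- **(H4)** $\Gamma(a,b)\lesssim(a+b)^3/(ab)$, and $\Gamma(a,b)\gtrsim1/b$ for $0<b\le1\le a\le2$.

The isotropic screening $d_L=d_T=(1+cz)^{-1}$ used in simulations [16] also satisfies (H1)–(H3).

### 1.2. Equilibrium and the linearized operator

The equilibrium of (1.1) is $\mathcal M=(e^{|p|}-1)^{-1}$. Set
$$N(s)=\frac1{2\sinh(s/2)},\quad w(p)=N(|p|)^2=\mathcal M(1+\mathcal M),\quad\rho(s)=s^2N(s)^2,\quad Z=\int_0^\infty\rho=\frac{\pi^2}3.$$
Let $H=L^2(\mathbb R^3,w\,dp)$, with norm $\|\cdot\|$. Let $H_\ell$ be its subspace of angular momentum $\ell$.

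For $F=\mathcal M+wu$, the linearized equation is $\partial_tu+\hat p\cdot\nabla_{\mathbf x}u+L_\lambda u=0$. Write $\delta u(P)=u(P_+)-u(P_-)$ and
$$W(\sigma)=N(\sigma-rx/2)N(\sigma+rx/2)=\frac1{2(\cosh\sigma-\cosh(rx/2))}\ge N(\sigma)^2.\tag{1.6}$$
By [3, (2.22)–(2.23)], the quadratic form of $L_\lambda$ is $E_\lambda=E^{\rm el}+E^{\rm in}$, where
$$E^{\rm el}(u)=\frac{\lambda^2}{64(2\pi)^5}\int(B+2|A|^2)\,W(\sigma)W(\tau)\big(\delta u(P)-\delta u(K)\big)^2\,r\,dr\,d\mu,$$
$$E^{\rm in}(u)=\lambda^2\int\Gamma(a,b)N(a)N(b)N(a+b)\big(u((a+b)e)-u(ae)-u(be)\big)^2\,da\,db\,de.$$
We have used that $A$ and $A'$ contribute equally.

The form is closed on $\{u\in H:E_\lambda(u)<\infty\}$ by Fatou's lemma, and it is densely defined by Lemma 2.3. We let $L_\lambda$ be the associated self-adjoint operator. It commutes with rotations and annihilates
$$\mathcal K=\operatorname{span}\{|p|,p_1,p_2,p_3\}.$$
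Its spectral gap $\Delta_\lambda$ is the bottom of its spectrum on $\mathcal K^\perp$.

### 1.3. Earlier results and the Fokker–Planck operator

Moore [11] found numerically that the shear correlator of $\phi^4$ theory has a cut reaching the origin, and expected that theory to be representative of weakly coupled QCD. The relaxation time models of Kurkela and Wiedemann [10] are also gapless. Gavassino [6] proved that there is no gap for cross-sections that decay at high energy, and argued that QCD is probably gapless. In [7] he gave a gap criterion for classical statistics, which covers neither Bose statistics nor splitting.

Very recently, Schlichting and Soudi [13] found numerically that the gluon operator does have a gap, with isolated modes below a continuum. They attributed this to the energy-independent rate at which a hard gluon exchanges energy with the medium. Their evidence consists of trial functions and discretizations with a momentum cutoff, and they left the theory with quarks open. We know of no earlier proof of a gap for either theory.

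Formally, small-angle scattering dominates as $\lambda\to0$. This is the leading-logarithm approximation [1], an analogue of the Coulomb grazing limit [5]. Hong and Teaney [9] wrote it as a Fokker–Planck operator with an absorbing condition at $p=0$. In our notation it is $\kappa L_0$, where
$$\kappa=\frac{\lambda^2\log(1/m)}{24\pi}$$
and $L_0$ is the operator of the form
$$\mathcal E_0(u)=\int w|\nabla u|^2-\frac1{4\pi Z}\Big|\int w\nabla u\Big|^2-\frac1{4\pi Z}\Big(\int w\,\hat p\cdot\nabla u\Big)^2\tag{1.7}$$
on $\mathcal D=\{u\in H:\ |\nabla u|\in H,\ u/|p|\in H\}$.

For the corresponding operator with massive particles, coercivity is due to Strain and Guo [14]. For a massless Fokker–Planck operator with classical statistics, Gavassino [8] found a hydrogen spectrum. His reduction to a Schrödinger operator gives the following lemma, proved in Section 2.4.

**Lemma 1.1.** *The form $\mathcal E_0$ is closed and non-negative, with core $C_c^\infty(\mathbb R^3\setminus0)$. The operator $L_0$ has kernel $\mathcal K$ and essential spectrum $[\frac14,\infty)$. It has infinitely many eigenvalues below $\frac14$ in each $H_\ell$. Its lowest eigenvalue $\omega_{\rm sh}$ in $H_2$ lies in $[\frac29,\frac14)$ and has multiplicity five, with a positive radial eigenfunction.*

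We list the eigenvalues of $L_0$ below $\frac14$, with multiplicity, as $0=\omega_1=\dots=\omega_4<\omega_5\le\cdots$.

### 1.4. Main results

**Theorem 1.1.** *For every $\lambda>0$, $\ker L_\lambda=\mathcal K$ and $\Delta_\lambda>0$.*

**Theorem 1.2.** *As $\lambda\to0$, the following statements hold.*

1. *$\kappa^{-1}L_\lambda\to L_0$ in the strong resolvent sense.*
2. *$\liminf\kappa^{-1}\inf\operatorname{spec}_{\rm ess}L_\lambda\ge\frac14$.*
3. *For each $i$, the $i$-th min–max value of $\kappa^{-1}L_\lambda$ is an isolated eigenvalue for small $\lambda$, and it converges to $\omega_i$. The same holds within each $H_\ell$.*

*In particular,*
$$\Delta_\lambda=\big(\omega_5+o(1)\big)\frac{\lambda^2\log(1/\lambda)}{48\pi},\qquad0<\omega_5<\frac14.$$

With $N_f$ flavours of quarks, a perturbation is a vector $(u,f_1,\bar f_1,\dots,f_{N_f},\bar f_{N_f})$. The quark components lie in $L^2(\tilde N(|p|)^2dp)$, where $\tilde N(s)=1/(2\cosh(s/2))$. Define $\tilde W$ from $\tilde N$ as in (1.6). The conserved quantities are energy, momentum and the $N_f$ net flavour numbers.

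**Theorem 1.3.** *Fix $\lambda>0$. Let $E^{\rm QCD}$ be a closed, densely defined form that vanishes on the conserved quantities and dominates a positive multiple of*
$$E_\lambda(u)+\sum_{f\in\{f_i,\bar f_i\}}\int(1+|A|^2)\tilde W(\sigma)W(\tau)\big(\delta f(P)-\delta u(K)\big)^2r\,dr\,d\mu$$
$$+\sum_i\int_{\mathbb S^2}\int_1^2\!\!\int_1^2\big(u((a+b)e)-f_i(ae)-\bar f_i(be)\big)^2da\,db\,de.$$
*Then its operator has exactly the conserved quantities as its kernel, and it has a positive spectral gap.*

**Remark 1.1.** The three terms in Theorem 1.3 are the gluon collisions, the gluon exchange part of $qg\to qg$, and pair creation $g\leftrightarrow q\bar q$. The hypothesis says that these processes are present and that all other channels have non-negative rates. We assume this sign condition and do not check it for a particular screening of the other channels.

**Remark 1.2.** The slowly decaying power-law tails discussed in [6] do not belong to $H$, so they do not contradict these theorems.

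**Remark 1.3.** We take the kinetic operator as given and do not derive it from field theory. The gap in Theorem 1.1 is not explicit. By Theorem 1.2(1), every point of $[\frac14,\infty)$ is a limit of spectral points of $\kappa^{-1}L_\lambda$. We do not prove that this part of the spectrum is continuous at fixed $\lambda$.

The main ideas of the proof are as follows.

1. We bound $E^{\rm el}$ below by an integral of simpler forms $Q_r$, one for each size $r$ of the momentum transfer. Comparing the Bose form, written with the weight $N$, to a simpler form is a technique used by Yang and Zhou [15] for non-relativistic bosons. Their constants degenerate at fugacity one, which is the case of gluons, so the region near $p=0$ needs a separate argument.
2. In $Q_r$, the coupling between the two particles is compact up to a small error, uniformly in $r$. What remains is a one-particle difference form, which gives local compactness as in Bourgain, Brezis and Mironescu [4].
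3. The factor $\sigma$ in (1.3) makes this difference form a random walk in energy whose rate does not decay at infinity. A single radial inequality then gives both the threshold $\frac14$ and a Hardy inequality at the origin.
4. Splitting controls the momenta that are too small for the difference form to see. This produces the absorbing condition in the limit.

### 1.5. The shear correlator and the viscosity

Let $X=p_1p_2/|p|\in H_2$. The shear correlator and the shear viscosity are
$$C_\lambda(t)=\frac{\nu_g}{(2\pi)^3}\langle X,e^{-tL_\lambda}X\rangle,\qquad\eta_\lambda=\int_0^\infty C_\lambda(t)\,dt.$$
By Theorem 1.1, $C_\lambda$ decays exponentially at every coupling. By [7], the gap also implies that the hydrodynamic dispersion relations have convergent series for small wave numbers. At weak coupling we obtain more.

**Corollary 1.1.** *There is $c>0$ such that, for small $\lambda$ and all $t\ge0$,*
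$$C_\lambda(t)=e^{-\Delta^{\rm sh}_\lambda t}\big(a_\lambda+O(e^{-c\kappa t})\big),\qquad a_\lambda\ge c.$$
*As $\lambda\to0$,*
$$\Delta^{\rm sh}_\lambda/\kappa\to\omega_{\rm sh}\in[\tfrac29,\tfrac14),\qquad\kappa\,\eta_\lambda\to\frac{\nu_g}{(2\pi)^3}\langle X,L_0^{-1}X\rangle.$$

The last limit is the leading-logarithm viscosity of [1].

## 2. Proof of Theorems 1.1 and 1.2

We first deduce the theorems from three lemmas and one proposition. The proposition is proved in Section 2.3. The remaining lemmas are proved in Section 2.4.

### 2.1. The gap at fixed coupling

For $u\in H$ put
$$v(s)^2=\int_{\mathbb S^2}u(se)^2de,\qquad\mathcal H(u)=\int_0^1\frac{v(s)^2}{s^2}\,ds.$$
Thus $\|u\|^2=\int\rho v^2$.

**Lemma 2.1.** $\mathcal H(u)\lesssim\lambda^{-2}E^{\rm in}(u)+\|u\|^2$.

*Proof.* Let $S$ be the bracket in $E^{\rm in}$. Take $\psi\in C_c^\infty(1,2)$ with $\int\psi=1$. For $b\le1$,
$$u(be)=\int\big(\psi(a-b)-\psi(a)\big)u(ae)\,da-\int\psi(a)S\,da.$$
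Hence
$$u(be)^2\lesssim b^2\int_1^3u(ae)^2da+\int_1^2S^2da.$$
By (H4), the weight in $E^{\rm in}$ is $\gtrsim b^{-2}$ for $a\in[1,2]$. Divide by $b^2$ and integrate in $b$ and $e$. ∎

A *cutoff* is a pair of nonzero functions $\vartheta\in C_c^\infty(-1,1)$ and $\varphi\in C_c^\infty([-1,1))$, with $\vartheta$ even, $0\le\vartheta\le1$ and $0\le\varphi(y)\le(1-y)^2$. For $0\le r\le\frac19$ define
$$d\nu_r=\frac1{8\pi^2Z}1_{\sigma,\tau\ge\sqrt r}\;\rho(\sigma)\rho(\tau)\vartheta(x)\varphi(n\cdot n')\,d\mu,\qquad Q_r(u)=\int\Big(\frac{\delta u(P)-\delta u(K)}r\Big)^2d\nu_r.$$
At $r=0$, the quotient $\delta u/r$ means $e\cdot\nabla u$. For $r>0$, the form $Q_r$ is bounded on $H$ by (1.2). Put
$$\alpha=\frac32\int x^2\vartheta\,dx\cdot\frac1{3\pi}\int_0^{2\pi}\varphi(\cos\psi)\,d\psi\in(0,1].$$
As the cutoff increases to $(1,(1-y)^2)$, we have $\alpha\to1$. We show in Section 2.4 that also
$$Q_0(u)\uparrow\mathcal E_0(u)\qquad(u\in\mathcal D).\tag{2.1}$$

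**Lemma 2.2.** *(a) If $\vartheta$ is supported in $[-\frac12,\frac12]$ and $\varphi$ in $[-1,0]$, then*
$$E^{\rm el}(u)\gtrsim\lambda^2\int_0^{1/9}\frac{r^3}{(r^2+m^2)^2}\,Q_r(u)\,dr.$$
*(b) For every cutoff and every $\varepsilon\in(0,\frac12)$, if $\lambda$ is small enough then, for all $u$,*
$$E^{\rm el}(u)\ge(1-\varepsilon)\frac{\lambda^2}{24\pi}\int_{m^{1-\varepsilon}}^{m^\varepsilon}Q_r(u)\,\frac{dr}r.$$

*Proof.* In both cases we discard $B$ and use (1.6).

For (a), (H3) gives
$$\operatorname{Re}A\gtrsim\frac{\sigma\tau}{r^2+m^2}\qquad\text{when }|x|\le\tfrac12,\ n\cdot n'\le0.\tag{2.2}$$

For (b), we have $z\le m^{2\varepsilon}$. On the support of $\nu_r$, the two square roots in (1.3) equal $\sigma(1+O(r))$ and $\tau(1+O(r))$. By (H1), $r^2A/(4\sigma\tau)$ therefore converges uniformly on that support to $1-n\cdot n'$, which is bounded below there. Hence
$$|A|^2\ge16(1-\varepsilon)\sigma^2\tau^2r^{-4}\vartheta\varphi.$$
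The constant in (b) is
$$\frac{32\cdot8\pi^2Z}{64(2\pi)^5}=\frac1{24\pi}.\tag{2.3}$$
∎

The main estimate is the following.

**Proposition 2.1.** *Fix a cutoff. Suppose that $r_j\to0^+$, that $u_j\rightharpoonup u$ in $H$, that $Q_{r_j}(u_j)$ is bounded, and that $\sqrt{r_j}\,\mathcal H(u_j)\to0$. Then*
$$u\in\mathcal D,\qquad\liminf Q_{r_j}(u_j)\ge Q_0(u).\tag{2.4}$$
*If $u=0$, then*
$$\liminf\Big(Q_{r_j}(u_j)-\frac\alpha4\|u_j\|^2\Big)\ge0.\tag{2.5}$$

*Proof of Theorem 1.1.* Suppose that $E_\lambda(u)=0$. Then $\mathcal H(u)<\infty$ by Lemma 2.1. Since $B\ge9$, for every cutoff we have $Q_r(u)=0$ for almost every $r$. Apply (2.4) to the constant sequence $u_j=u$, and then use (2.1). This gives $u\in\mathcal D$ and $\mathcal E_0(u)=0$. By Lemma 1.1, $u\in\mathcal K$.

It remains to show that $0$ is not in the essential spectrum. Otherwise there are $u_j\rightharpoonup0$ with $\|u_j\|=1$ and $E_\lambda(u_j)\to0$. Lemma 2.1 bounds $\mathcal H(u_j)$. By Lemma 2.2(a), along a subsequence $Q_r(u_j)\to0$ for almost every $r$. A diagonal argument gives a further subsequence and numbers $r_j\to0$ with $Q_{r_j}(u_j)\to0$. This contradicts (2.5). ∎

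### 2.2. Weak coupling

Put $\mathcal E_\lambda=E_\lambda/\kappa$.

**Lemma 2.3.** *If $u\in C_c^\infty(\mathbb R^3\setminus0)$, then $E_\lambda(u)<\infty$ for every $\lambda$, and $\mathcal E_\lambda(u)\to\mathcal E_0(u)$ as $\lambda\to0$.*

*Proof of Theorem 1.2.* Let $\lambda_j\to0$. Write $\mathcal E_j=\mathcal E_{\lambda_j}$, and let $\mathsf L_j$ be the operator of $\mathcal E_j$.

*Step 1: Lower bounds.* Suppose that $u_j\rightharpoonup u$ and that $\mathcal E_j(u_j)$ is bounded. Fix a cutoff and $\varepsilon\in(0,\frac12)$. By Lemma 2.2(b), for large $j$ there is $r_j\le m_j^\varepsilon$ such that
$$(1-\varepsilon)(1-2\varepsilon)Q_{r_j}(u_j)\le\mathcal E_j(u_j).$$
By Lemma 2.1,
$$\sqrt{r_j}\,\mathcal H(u_j)\lesssim m_j^{\varepsilon/2}\log(1/m_j)\to0.$$
We apply Proposition 2.1, then let $\varepsilon\to0$ and let the cutoff increase. This gives
$$u\in\mathcal D,\qquad\liminf\mathcal E_j(u_j)\ge\mathcal E_0(u),\tag{2.6}$$
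$$\liminf\big(\mathcal E_j(u_j)-\tfrac14\|u_j\|^2\big)\ge0\quad\text{if }u=0.\tag{2.7}$$

*Step 2: Statements (1) and (2).* By Lemma 2.3, the core property and a diagonal argument, each $u\in\mathcal D$ is the strong limit of a sequence $u_j$ with $\mathcal E_j(u_j)\to\mathcal E_0(u)$. Together with (2.6), this is Mosco convergence of the forms. For closed non-negative forms, Mosco convergence is equivalent to strong resolvent convergence [12, Theorem 2.4.1]. This proves (1).

Suppose that each $\mathsf L_j$ has essential spectrum below $\frac14-\varepsilon$. Then there is a unit vector $u_j$, orthogonal to the first $j$ elements of a fixed orthonormal basis, with $\mathcal E_j(u_j)\le\frac14-\frac\varepsilon2$. Since $u_j\rightharpoonup0$, this contradicts (2.7). This proves (2).

*Step 3: Statement (3).* Let $\omega_{i,j}$ be the min–max values of $\mathsf L_j$. Lemma 2.3, applied on finite-dimensional subspaces of the core, gives
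$$\limsup_j\omega_{i,j}\le\omega_i<\tfrac14.$$
By (2), for each $i$ the number $\omega_{i,j}$ is therefore an isolated eigenvalue when $j$ is large. Choose corresponding orthonormal eigenfunctions.

Fix $i$ and call the eigenfunction $u_j$. Pass to a subsequence along which $\omega_{i,j}\to\bar\omega$ and $u_j\rightharpoonup u$. By (1), $u=(1+\bar\omega)(1+L_0)^{-1}u$. Put
$$z_j=u_j-(1+\bar\omega)(1+\mathsf L_j)^{-1}u.$$
The subtracted term converges strongly to $u$, so $z_j\rightharpoonup0$. Moreover,
$$(1+\mathsf L_j)z_j=(1+\omega_{i,j})u_j-(1+\bar\omega)u.$$
Pairing with $z_j$ gives $\mathcal E_j(z_j)=\bar\omega\|z_j\|^2+o(1)$. Since $\bar\omega<\frac14$, (2.7) forces $z_j\to0$. Thus $u_j\to u$ strongly.

Along a subsequence, the first $i$ eigenfunctions therefore converge to orthonormal eigenfunctions of $L_0$, with eigenvalues at most $\bar\omega$. Hence $\bar\omega\ge\omega_i$, which proves the convergence. The same argument applies in each $H_\ell$. ∎

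*Proof of Corollary 1.1.* In $H_2$, the first five eigenvalues of $\kappa^{-1}L_\lambda$ converge to $\omega_{\rm sh}$, and the sixth converges to a larger number. Multiplicities in $H_2$ are multiples of five, so the first five coincide for small $\lambda$. By Step 3, their spectral projection converges to that of $\omega_{\rm sh}$. The limiting projection does not annihilate $X$, because both radial profiles are positive. The spectral theorem now gives the expansion of $C_\lambda$.

For small $\lambda$, the spectra in $H_2$ lie in $[\frac15,\infty)$, where $t\mapsto1/t$ is bounded and continuous. The limit of $\kappa\eta_\lambda$ follows from Theorem 1.2(1). ∎

### 2.3. Proof of Proposition 2.1

Constants in this subsection may depend on the cutoff. Write $Q_r=D_r-X_r$, where
$$D_r(u)=\frac2{r^2}\int\delta u(P)^2\,d\nu_r,\qquad X_r(u)=\frac2{r^2}\int\delta u(P)\,\delta u(K)\,d\nu_r.$$

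*Step 1: The cross term.* Let $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$. Let $X_r^\zeta$ be $X_r$ with the additional factor $\zeta(\sigma)\zeta(\tau)$. We have
$$1-\zeta(\sigma)\zeta(\tau)\le(1-\zeta(\sigma))+(1-\zeta(\tau)),$$
and $\delta u(K)$ does not depend on $\sigma$. The Cauchy–Schwarz inequality therefore gives
$$|X_r-X_r^\zeta|\lesssim\Big(\int(1-\zeta)\rho\Big)^{1/2}D_r.$$
Given $\varepsilon\in(0,\frac12)$, choose $\zeta$ so that
$$|X_r-X_r^\zeta|\le\varepsilon D_r\qquad(0\le r\le\tfrac19).\tag{2.8}$$

For small $r$, the measure $\zeta(\sigma)\zeta(\tau)d\nu_r$ is smooth, compactly supported and independent of $r$. Consider the maps
$$\Psi_{r,t,t'}:(e,x,\sigma,n,\tau,n')\mapsto(P+te,\,K+t'e).$$
On the support we have $|x|<1$ and $n\ne n'$, so $\hat P\ne\hat K$ when $r=0$. At $r=0$, our variables are local coordinates on the manifold
$$\{(e,P,K):\ e\cdot(\hat P-\hat K)=0,\ \hat P\neq\hat K\},$$
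which is a circle bundle over the pairs $(P,K)$. Thus $\Psi_{0,0,0}$ is a submersion near the support. By compactness, so is $\Psi_{r,t,t'}$ for small $r,t,t'$.

Integrating along the fibres, we see that the image measure has a density $g(r,t,t';p,k)$ that is smooth in all its arguments. It is supported in a fixed compact subset of $(\mathbb R^3\setminus0)^2$. Hence
$$X_r^\zeta(u)=\iint G_r(p,k)u(p)u(k)\,dp\,dk,\qquad G_r=\frac2{r^2}\sum_{\iota,\iota'=\pm1}\iota\iota'\,g\Big(r,\frac{\iota r}2,\frac{\iota'r}2;\cdot\Big).$$
As $r\to0$, $G_r$ converges uniformly to $G_0=2\partial_t\partial_{t'}g(0,0,0;\cdot)$. Weak convergence of $u_j$ then gives
$$X^\zeta_{r_j}(u_j)\to\iint G_0(p,k)u(p)u(k)\,dp\,dk.\tag{2.9}$$
The limit equals $X_0^\zeta(u)$ for smooth $u$, and by density for $u\in H^1_{\rm loc}(\mathbb R^3\setminus0)$. By (2.8) and (2.9), $D_{r_j}(u_j)$ is bounded.

*Step 2: Local compactness.* By (1.2),
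$$D_r(u)=\iint\varpi_r(P,e)\,|\delta u(P)/r|^2\,dP\,de.$$
Here $\varpi_r\to\varpi_0=c\,\vartheta(e\cdot\hat P)w(P)$ locally uniformly on $(\mathbb R^3\setminus0)\times\mathbb S^2$, with $c>0$.

The quotients $\delta u_j/r_j$ converge to $e\cdot\nabla u$ as distributions. They are bounded in $L^2$ on compact subsets of $\{\varpi_0>0\}$, so they converge weakly there. Every $P\ne0$ has a neighbourhood $O$ such that $\varpi_0$ is bounded below on $O\times\Sigma$ for some open set of directions $\Sigma$. It follows that $u\in H^1_{\rm loc}(\mathbb R^3\setminus0)$ and
$$\int w|\nabla u|^2\lesssim D_0(u)\le\liminf D_{r_j}(u_j).\tag{2.10}$$

For $\psi\in C_c^\infty(O)$, the same bound shows that
$$\int_\Sigma r_j^{-2}\|\delta(\psi u_j)\|_{L^2}^2\,de$$
is bounded. We also have
$$\int_\Sigma\sin^2(\xi\cdot e/2)\,de\gtrsim\min(|\xi|^2,1).$$
Indeed, the left side is positive for $\xi\neq0$, is comparable to $|\xi|^2$ near $0$, and tends to $|\Sigma|/2$ at infinity. By Plancherel's theorem,
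$$\sup_j\int\min(|\xi|^2,r_j^{-2})\,|\widehat{\psi u_j}(\xi)|^2\,d\xi<\infty.$$
Since $r_j\to0$, we conclude that
$$u_j\to u\quad\text{strongly in }L^2_{\rm loc}(\mathbb R^3\setminus0).\tag{2.11}$$

*Step 3: A radial inequality.* Fix $r,\sigma,x$. Under the measure $de\,dn$, the direction of each of $P_\pm$ is uniformly distributed. The triangle inequality in $L^2(de\,dn)$ therefore gives
$$\int\delta u(P)^2\,de\,dn\ge2\pi\big(v(\sigma+h/2)-v(\sigma-h/2)\big)^2,\qquad h=r|x|.$$
Consequently,
$$D_r(u)\ge\alpha_r\inf_{0<h\le r}I_h,\qquad I_h=\int_{\sqrt r}^\infty\rho(\sigma)\Big(\frac{v_+-v_-}h\Big)^2d\sigma,\tag{2.12}$$
where $v_\pm=v(\sigma\pm h/2)$ and $\alpha_r=\alpha Z^{-1}\int_{\sqrt r}^\infty\rho\to\alpha$.

Fix $\gamma\in(0,\frac1{10}]$ and put
$$F_0(\sigma)=\frac12+\frac1{2(\sigma+\gamma)},\qquad F(\sigma)=F_0(\sigma)\,\theta(\sigma/\sqrt r).$$
Here $\theta$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Completing a square gives
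$$\Big(\frac{v_+-v_-}h\Big)^2\ge F\,\frac{v_+^2-v_-^2}h-\frac{F^2}2(v_+^2+v_-^2).$$
Multiply by $\rho$, integrate, and shift the variables. We obtain $I_h\ge\int U_hv^2\,ds$, where
$$U_h(s)=-\frac{(\rho F)(s+\frac h2)-(\rho F)(s-\frac h2)}h-\frac{(\rho F^2)(s+\frac h2)+(\rho F^2)(s-\frac h2)}2.$$

Let $V_\gamma=-(\rho F_0)'/\rho-F_0^2$. Since $|\rho'|+|\rho''|\lesssim\rho$, we have
$$|U_h-\rho V_\gamma|\le C_\gamma r\rho\quad(s\ge3\sqrt r),\qquad|U_h-\rho V_\gamma|\le C_\gamma r^{-1/2}\quad(s\le3\sqrt r).$$
Also $\int_0^{3\sqrt r}v^2\le9r\,\mathcal H(u)$. Therefore
$$I_h\ge\int\rho V_\gamma v^2-C_\gamma\big(r\|u\|^2+\sqrt r\,\mathcal H(u)\big).\tag{2.13}$$

Put $y=1/(s+\gamma)$. Then
$$V_\gamma=\frac{y^2}4-\frac y2-\frac14-\frac{\rho'}\rho\,\frac{1+y}2,\qquad-\frac{\rho'}\rho=\coth\frac s2-\frac2s\ge\max\Big(0,1-\frac2s\Big).$$
For $s\le\frac1{10}$ we have $y\ge5$, and so $y^2/8-y/2\ge\frac12$. For $s\geq\frac1{10}$ we use $y\le1/s$. In both cases,
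$$V_\gamma(s)\ge\frac14+\frac1{8(s+\gamma)^2}-\frac2s\,1_{s\ge1/10}.\tag{2.14}$$

*Step 4: Conclusion.* Apply (2.12)–(2.14) to $u_j$. The error term in (2.13) tends to zero by hypothesis. Since $D_{r_j}(u_j)$ is bounded, weak lower semicontinuity bounds $\|u/(|p|+\gamma)\|$ independently of $\gamma$. Thus $u/|p|\in H$, and (2.10) gives $u\in\mathcal D$.

By (2.8)–(2.10),
$$\liminf Q_{r_j}(u_j)\ge(1-\varepsilon)D_0(u)-X_0^\zeta(u)\ge Q_0(u)-2\varepsilon D_0(u).$$
Letting $\varepsilon\to0$ proves (2.4).

Now let $u=0$. The last term in (2.14) is bounded, vanishes near the origin and tends to zero at infinity. By (2.11), its contribution tends to zero. Hence
$$\liminf\Big(D_{r_j}(u_j)-\frac\alpha4\|u_j\|^2\Big)\ge0.$$
By (2.8) and (2.9), $Q_{r_j}(u_j)\ge(1-\varepsilon)D_{r_j}(u_j)-o(1)$. Since $D_{r_j}(u_j)$ is bounded and $\varepsilon$ is arbitrary, (2.5) follows. ∎

### 2.4. The remaining lemmas

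*Proof of (2.1).* By monotone convergence, it suffices to compute $Q_0$ for $\vartheta=1$ and $\varphi=(1-y)^2$. Put $c=\hat P\cdot\hat K$. At $r=0$,
$$d\mu=\delta\big(e\cdot(\hat P-\hat K)\big)\frac{de\,dP\,dK}{\sigma^2\tau^2},\qquad1-n\cdot n'=\frac{1-c}{1-x^2}.$$

Let $e_1$ be the direction of $\hat P+\hat K$, let $e_2$ be a unit normal to $\hat P$ and $\hat K$, and let $b=\sqrt{(1-c)/2}$. On the circle $e=e_1\cos\psi+e_2\sin\psi$ we have $1-x^2=b^2\cos^2\psi+\sin^2\psi$. Thus
$$\int\delta\big(e\cdot(\hat P-\hat K)\big)(1-n\cdot n')^2\,e\otimes e\,de=\int_0^{2\pi}\frac{2b^3\,e\otimes e\,d\psi}{(b^2\cos^2\psi+\sin^2\psi)^2}=\pi\Phi,$$
where
$$\Phi=2e_1\otimes e_1+(1-c)e_2\otimes e_2=(1-c)\,\mathrm{Id}+\hat P\otimes\hat K+\hat K\otimes\hat P.$$
It follows that
$$Q_0(u)=\frac1{8\pi Z}\iint w(P)w(K)\big(\nabla u(P)-\nabla u(K)\big)\cdot\Phi\big(\nabla u(P)-\nabla u(K)\big)\,dP\,dK.$$

The average of $\Phi$ over $\hat K$ is the identity, and $\int w=4\pi Z$. So the diagonal terms give $\int w|\nabla u|^2$.

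The matrix $M_{ik}=\int w\,\hat p_i\partial_ku$ is symmetric, because $w$ is radial. The double integral of $w(P)w(K)\nabla u(P)\cdot\Phi\nabla u(K)$ is therefore
$$\Big|\int w\nabla u\Big|^2-\operatorname{tr}MM^T+(\operatorname{tr}M)^2+\operatorname{tr}M^2=\Big|\int w\nabla u\Big|^2+(\operatorname{tr}M)^2.$$
This gives (1.7). ∎

*Proof of Lemma 1.1.* By Hardy's inequality, $u\mapsto Nu$ maps $\mathcal D$ onto $H^1(\mathbb R^3)$, in which $C_c^\infty(\mathbb R^3\setminus0)$ is dense. This map is unitary from $H$ to $L^2(\mathbb R^3)$. It transforms $\int w|\nabla u|^2$ into the form of $-\Delta+U(|p|)$, where
$$U(s)=\frac{(sN)''}{sN}=\frac14-\frac1s+\frac{2(se^s-e^s+1)}{s(e^s-1)^2}.$$
The potential $U$ is bounded. Its last term is positive and decays exponentially. Hence $-\Delta+U$ has essential spectrum $[\frac14,\infty)$, and the attractive Coulomb tail produces infinitely many eigenvalues below $\frac14$ in each angular sector.

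The last two terms of (1.7) are non-positive, continuous on $\mathcal D$, and of finite rank. They preserve closedness, the core and the essential spectrum. They can only lower the min–max values, and they vanish on $H_\ell$ for $\ell\ge2$.

In $H_2$, the radial ground state is simple and positive. Comparison with the hydrogen operator gives $\omega_{\rm sh}\ge\frac14-\frac1{36}=\frac29$.

Finally, the three constant unit coordinate fields and $\hat p$ are orthogonal in $L^2(w\,dp;\mathbb R^3)$, each with squared norm $4\pi Z$. So $\mathcal E_0(u)$ is the squared distance from $\nabla u$ to their span. It vanishes exactly when $u=a+b\cdot p+c|p|$, and the condition $u/|p|\in H$ forces $a=0$. ∎

*Proof of Lemma 2.3.* Constants here depend on $u$. We use $sN(s)\lesssim e^{-s/4}$ throughout.

The bracket in $E^{\rm in}$ is $O(\min(a,b))$. By (H4), the integrand is $O(e^{-(a+b)/2})$. Hence $E^{\rm in}(u)\lesssim\lambda^2$.

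Next, $W(\sigma)\lesssim e^{-\sigma/2}/(\sigma^2-r^2x^2/4)$. Splitting the integral at $\sigma=r$ gives
$$\int_{r/2}^\infty(\sigma^2+r)W(\sigma)\,d\sigma\lesssim\Lambda(x)e^{-r/8}.\tag{2.15}$$
Since $|\delta u|\lesssim r$, the term containing $B$ is $\lesssim\lambda^2\int re^{-r/4}dr\lesssim\lambda^2$. Thus
$$E_\lambda(u)=\frac{\lambda^2}{32(2\pi)^5}\int_0^\infty G\,\frac{dr}r+O(\lambda^2),\qquad G=r^2\int|A|^2W(\sigma)W(\tau)\big(\delta u(P)-\delta u(K)\big)^2d\mu.$$
By (H2), (2.15) and the Cauchy–Schwarz inequality,
$$G\lesssim e^{-r/4}\int_{-1}^1\frac{\Lambda(x)^4\,dx}{(1+z|x|)^2}\lesssim e^{-r/4}\min(1,r/m).$$
This proves that $E_\lambda(u)$ is finite. For $m\le1$, it also shows that the regions $r\le m$ and $r\ge1$ contribute $O(\lambda^2)$.

As $(r,z)\to(0,0)$, we have
$$G\to16\cdot8\pi^2Z\,\mathcal E_0(u).$$
This follows from (H1), (2.1) and dominated convergence. For fixed $x$ we use the bound $\sigma^2W\lesssim e^{-\sigma/2}/(1-x^2)$. For the integral in $x$ we use the dominating function $\Lambda^4$.

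Since $G$ is bounded, its average over $[m,1]$ with respect to $dr/r$ has the same limit as $m\to0$. The constant is given by (2.3). ∎

**Lemma 2.4.** *The rates (1.4) and (1.5) satisfy (H1)–(H4).*

*Proof.* Property (H1) is immediate. We have $\operatorname{Re}(1/d_T)\ge1$ and $|\operatorname{Im}(1/d_T)|=\pi z|x|/4$. This gives (H2) and (H3) for $d_T$.

For $|x|\le\frac12$, we have $\operatorname{Re}(1/d_L)\ge1+z/2$ and $|1/d_L|\lesssim1+z$. For $|x|\ge\frac12$, we have $|1/d_L|\ge\pi z/4$, and hence
$$1\le|1/d_L|+Cz\Lambda\lesssim\Lambda\,|1/d_L|.$$
These bounds give (H2) and (H3) for $d_L$.

For (H4), note that $\min(|\xi|^2,1)\lesssim\hat{\mathcal C}(\xi)\lesssim|\xi|$, uniformly in $a$ and $b$. Put $\chi_0=y/\Omega$. Since $\Omega(0)\in[\frac38,\frac12]$, we have $|\hat\chi_0(\xi)|\lesssim e^{-|\xi|/2}/|\xi|$. Therefore $\|\chi_0\|_{\mathcal C}\lesssim1$.

The solution of (1.5) is $\chi=-i\chi_0+\chi_1$, where $\chi_1$ solves
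$$(i\Omega+\beta\mathcal C)\chi_1=i\beta\,\mathcal C\chi_0.$$
The Lax–Milgram theorem gives a unique such $\chi_1$ in the form domain of $\Omega+\mathcal C$. Pairing this equation with $\chi_1$ gives $\operatorname{Re}\langle\mathcal C\chi,\chi_1\rangle=0$. Hence
$$\|\chi\|_{\mathcal C}\le\|\chi_0\|_{\mathcal C}\lesssim1,$$
which is the upper bound in (H4).

For the lower bound, fix a vector field $\psi$ with $\hat\psi\in C_c^\infty$ and $\hat\psi(\xi)=\xi$ near $0$. Then $\langle y,\psi\rangle$ is a nonzero constant. The function $\widehat{\Omega\psi}$ has compact support and is $O(|\xi|)$, so $\hat{\mathcal C}^{-1/2}\widehat{\Omega\psi}$ is bounded in $L^2$. Testing (1.5) against $\psi$ gives
$$1\lesssim(1+\beta)\|\chi\|_{\mathcal C}.$$
Since $\beta\le1/c_0$ for $b\le1$, the lower bound in (H4) follows. ∎

## 3. Proof of Theorem 1.3

Constants in this section may depend on $\lambda$. Write $E$ for the value of $E^{\rm QCD}$ on the given vector. Subtracting the same element of $\mathcal K$ from every component does not change $E$. We may therefore assume that $u\perp\mathcal K$. Theorem 1.1 then gives $\|u\|^2\lesssim E$.

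*Step 1: A one-particle form for quarks.* Let $f$ be a quark or antiquark component. Restrict its scattering term to $r\le2$, $\tau\in[2,3]$ and $n\cdot n'\le0$. On this set $W(\tau)$ is comparable to $1$, and $\tilde W(\sigma)$ is comparable to $e^{-\sigma}$. By (2.2),
$$1+|A|^2\gtrsim1+\sigma^21_{|x|\le1/2}.$$
Since $1\le|K_\pm|\le4$, formula (1.2) shows that the integral of $\delta u(K)^2$ against this reduced weight is $\lesssim\|u\|^2$. Using
$$\delta f(P)^2\le2\big(\delta f(P)-\delta u(K)\big)^2+2\,\delta u(K)^2,$$
we obtain
$$\int_{r\le2}\big(1+\sigma^21_{|x|\le1/2}\big)e^{-\sigma}\,\delta f(P)^2\;r\,dr\,de\,dx\,d\sigma\,dn\lesssim E.\tag{3.1}$$

*Step 2: Bounded momenta.* By (1.2) and (3.1), the integral of $(f(p')-f(p))^2$ over $|p|,|p'|\le101$ and $|p-p'|\le2$ is $\lesssim E$. Cover this ball by finitely many overlapping sets of diameter at most $2$, and compare the means of $f$ on them. This gives a constant $c_f$ such that
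$$\int_{|p|\le101}(f-c_f)^2\,dp\lesssim E.\tag{3.2}$$

*Step 3: Large momenta.* Put $v(s)^2=\int_{\mathbb S^2}(f(se)-c_f)^2de$. Let $\|\cdot\|_I$ be the norm of $L^2(I,s^2e^{-s}ds)$.

Apply the triangle inequality as in (2.12), and average (3.1) over $r\in[1,2]$ and $x\in[\frac14,\frac12]$. We find $h\in[\frac14,1]$ such that
$$\|v(\cdot+h)-v\|_{[100,\infty)}\lesssim\sqrt E.$$
A change of variables gives
$$\|v(\cdot+h)\|_{[100,\infty)}\ge0.99\,e^{h/2}\|v\|_{[100+h,\infty)}\ge1.1\,\|v\|_{[100+h,\infty)}.$$
Hence
$$0.1\,\|v\|_{[100+h,\infty)}\le\|v\|_{[100,101]}+C\sqrt E.$$
Together with (3.2), this shows that
$$\int\tilde N(|p|)^2(f-c_f)^2\,dp\lesssim E.$$

*Step 4: Pair creation.* The last term in the hypothesis, combined with the bounds on $u$ and on $f-c_f$, gives $(c_{f_i}+c_{\bar f_i})^2\lesssim E$ for each $i$. The squared distance from our vector to the conserved quantities is therefore $\lesssim E$. This identifies the kernel and proves the gap. ∎
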